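\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\D}{\slash{\!\!\!\!D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title[Eigenvalue estimates with arbitrary torsion]{Optimal eigenvalue
estimates for Dirac operators with arbitrary skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the Dirac spectrum of a compact Riemannian spin manifold
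with skew torsion $T$, without any assumption on $\nabla T$ or $dT$. The bound
is optimal in dimensions $5,6,7$ and in all large odd dimensions, where the
limiting spaces are Einstein-Sasaki, nearly K\"ahler and nearly parallel
$G_2$-manifolds. The main step is to solve an extremal problem in the Clifford
algebra: the largest eigenvalue of a unit $3$-form on $\R^n$ has square at most
$\lfloor\frac{n-1}{2}\rfloor+24$, and for $n\geq 800$ the maximum is exactly
$\lfloor\frac{n-1}{2}\rfloor$. We also show that Lichnerowicz's vanishing
theorem holds for every metric connection with skew torsion up to dimension
$8$, and fails from dimension $15$ on.
\end{abstract}
\maketitle

\section{Introduction \& summary}\noindent
Let $(M^n,g)$, $n\geq 3$, be a compact connected Riemannian spin manifold
without boundary. A $3$-form $T$ determines the metric connection
\[
\nabla_XY\ =\ \nabla^g_XY+\tfrac12\,T(X,Y,-),\qquad
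\Scal^\nabla\ =\ \Scal^g-\tfrac32|T|^2 .
\]
The main examples are the characteristic connections of non-integrable
geometries \cite{FI02}. The Dirac operator naturally attached to these data is
\[
\D\ =\ D^g+\tfrac14\,T .
\]
It specializes to the Dolbeault operator in Hermitian geometry \cite{Bi89} and
to Kostant's cubic operator on naturally reductive spaces. For $T=0$, its
eigenvalues satisfy Friedrich's inequality \cite{Fr80}
\[
\lambda^2\ \geq\ \frac{n}{4(n-1)}\,\Scal^g_{\min},
\]
whose limiting spaces are the manifolds with real Killing spinors.

Extensions of this inequality to $\D$ were obtained by deforming the connection
in \cite{AFK08}, \cite{Ka10}, and by twistor methods in the work of Agricola,
Becker-Bender and Kim \cite{ABK13}, which is our starting point. All of them
assume $\nabla T=0$. This condition is needed to split the spinor bundle and to
control the term $dT$ in the square of $\D$, and it is very restrictive.
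Estimates without it are known in dimension four (\cite{AI00}, \cite{DI01}),
where $T$ is dual to a vector field.

Here we allow $T$ to be arbitrary, and look for the best bound in terms of
$\Scal^g$ and $|T|$ alone. The answer is governed by the number
\[
\kappa_n\ :=\ \max\big\{\,\|T\|_{\op}^2\ :\ T\in\Lambda^3\R^n,\ |T|=1\,\big\},
\]
where $\|\cdot\|_{\op}$ is the operator norm on spinors. If $\Scal^g>0$, every
eigenvalue $\lambda$ of $\D$ satisfies
\begin{equation}\tag{$*$}
|\lambda|\ \geq\ \sqrt{\frac{n}{4(n-1)}\,\Scal^g_{\min}}\ -\
\frac{\sqrt{\kappa_n}}{4}\,\max_M|T| ,
\end{equation}
and there is a version involving the Yamabe constant and the $L^n$-norm of $T$
(Corollaries \ref{cor.F} and \ref{cor.H}). The passage from $\kappa_n$ to $(*)$
is easy. The difficulty lies in finding $\kappa_n$ and the forms that realize
it, since $3$-forms have no normal form in higher dimensions. Throughout the
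article we put
\[
m\ :=\ \left\lfloor\frac{n-1}{2}\right\rfloor .
\]
Our main result, Theorem \ref{thm.main}, states that
\[
m\leq\kappa_n\leq m+24\ \text{ for all } n,\qquad
\kappa_n=m\ \text{ for all } n\geq 800,
\]
and that in the latter range the only extremal forms are those of the algebraic
type $\eta\wedge d\eta$ of Sasakian geometry. In small dimensions there are
exceptions: $\kappa_6=4$ and $\kappa_7=\kappa_8=\kappa_9=7$.

It follows that the constant in $(*)$ is optimal for $n=5,6,7$ and for all odd
$n>800$, and optimal up to a factor $1+O(1/n)$ in general. In Theorem
\ref{thm.class} we determine the limiting spaces with $T\neq0$ for $n=5,6,7$
and $n\geq800$. They are Einstein-Sasaki, nearly K\"ahler or nearly parallel
$G_2$-manifolds, and $T$ is a constant multiple of their characteristic torsion.
So the classical geometries with parallel torsion, which were the hypothesis of
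the earlier estimates, appear here as the extremals among all metrics and all
torsion forms.

The oldest spectral estimate for $D^g$ is Lichnerowicz's theorem \cite{Li63}
that positive scalar curvature excludes harmonic spinors. In Theorem
\ref{thm.L} we prove that $\Scal^\nabla>0$ implies $\ker\D=0$ for
\emph{every} skew torsion if $n\leq8$, and that this is false for each
$n\geq15$. Dimension $8$ needs a separate argument. As a consequence we obtain
a vanishing theorem for Hermitian manifolds of complex dimension at most four.

Two lines of earlier work are close to ours. Frank and Loss \cite{FL22} found
the sharp size of a vector potential that supports a Dirac zero mode; see
\cite{JB26} for magnetic fields on spin manifolds. Corollary \ref{cor.H} is the
analogue for $3$-forms. The algebraic problem has been studied in quantum
information theory, where $\kappa_n/\binom n3$ is called the commutation index
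of the cubic Majorana monomials. Hastings and O'Donnell \cite{HO22} treated
forms of degree four by means of the Lov\'asz number, and asymptotically sharp
results in every even degree followed in \cite{Lin24}, \cite{ACKK24}. In degree
three that method gives $3n/4$ instead of $n/2$ (Remark \ref{rem.theta}). Our
proof uses the Euler-Lagrange equations of the extremal problem instead.

Several cases remain open. We do not determine $\kappa_n$ exactly for
$10\leq n<800$, we do not claim that $(*)$ is optimal in even dimensions other
than $6$, and we do not decide Lichnerowicz's theorem for $9\leq n\leq14$.

\section{Review of the Riemannian estimates}\noindent
Our Clifford relation is $X\cdot X=-|X|^2$. Forms are identified with elements
of the Clifford algebra, and the monomials $e_{i_1}\cdots e_{i_k}$,
$i_1<\dots<i_k$, are orthonormal. The algebraic identities we need are
collected in the Appendix.

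If $P^g$ denotes the twistor operator, every spinor field satisfies
\cite{BFGK91}
\begin{equation}\label{eq.tw}
\int_M|D^g\psi|^2\ =\ \frac{n}{n-1}\int_M\Big(|P^g\psi|^2+
\frac14\Scal^g|\psi|^2\Big).
\end{equation}
Suppose $\Scal^g>0$ and set
\[
a\ :=\ \sqrt{\frac{n}{4(n-1)}\,\Scal^g_{\min}} .
\]
Then $(D^g)^2\geq a^2$. A solution of $D^g\varphi=\pm a\varphi$ is a Killing
spinor, $\nabla^g_X\varphi=\mp\frac an X\cdot\varphi$. If it is non-zero, it has
constant length and $g$ is Einstein \cite{Fr80}.

Let $L=\frac{4(n-1)}{n-2}\Delta+\Scal^g$ be the conformal Laplacian. We shall use
Hijazi's argument \cite{Hi86} in the following form.

\begin{lem}\label{lem.H}
Suppose that $\psi\not\equiv0$ satisfies $|D^g\psi|\leq h|\psi|$ for a continuous
function $h$. Then the lowest eigenvalue of $L-\frac{4(n-1)}{n}h^2$ is not
positive.
\end{lem}
\begin{proof}
Otherwise there is a smooth $q\geq h^2$ for which $L-\frac{4(n-1)}{n}q$ is still
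positive. Its first eigenfunction $f>0$ satisfies $Lf/f>\frac{4(n-1)}{n}h^2$.
Write $f^{2/(n-2)}=e^v$. The metric $e^{2v}g$ has scalar curvature
$e^{-2v}Lf/f$, and its Dirac operator sends $e^{-(n-1)v/2}\psi$ to
$e^{-(n+1)v/2}D^g\psi$. Formula \eqref{eq.tw} for this metric gives
\[
\int_M e^{-v}|D^g\psi|^2\ \geq\ \frac{n}{4(n-1)}\int_M e^{-v}\,\frac{Lf}{f}\,
|\psi|^2\ >\ \int_M e^{-v}h^2|\psi|^2 ,
\]
a contradiction.
\end{proof}

\section{The largest eigenvalue of a $3$-form}\noindent
This section is purely algebraic, and we omit the dot for Clifford
multiplication. The operator norm of a $k$-form on a subspace of $\R^n$ does not
depend on the ambient dimension. In particular, $\kappa_n$ is non-decreasing
in $n$. To a spinor $\psi$ we attach the real $3$-form $\gamma_\psi$ defined by
\[
\lan\gamma_\psi,R\ran\ =\ \lan R\psi,\psi\ran\qquad\text{for all }
R\in\Lambda^3\R^n .
\]
Since $3$-forms act as self-adjoint operators, $\sqrt{\kappa_n}$ is the maximum
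of $\lan T\psi,\psi\ran$ over $|T|=|\psi|=1$. Hence it is also the maximum of
$|\gamma_\psi|$ over unit spinors.

\begin{dfn}
We call $(T,\psi)$ an \emph{extremal pair} if $|T|=|\psi|=1$ and
$\lan T\psi,\psi\ran=\sqrt{\kappa_n}$.
\end{dfn}

Fix an extremal pair and write $\kappa=\kappa_n$, $\mu=\sqrt\kappa$. Maximality
in $\psi$ and in $T$ yields
\begin{equation}\label{eq.EL}
-\mu\leq T\leq\mu,\qquad T\psi=\mu\psi,\qquad
\lan R\psi,\psi\ran=\mu\lan R,T\ran\quad\text{for all }R\in\Lambda^3\R^n .
\end{equation}
Each unit vector $X$ splits $T$ into forms $F,S$ on $X^\perp$,
\begin{equation}\label{eq.split}
T\ =\ XF+S,\qquad F=X\hk T,\qquad w:=|F|^2,\qquad |S|^2=1-w .
\end{equation}
The next lemma is the key to the section. It says that $\psi$ stays almost
extremal for $S$, with a loss of at most $3$ in the Rayleigh quotient, however
small $S$ may be.

\begin{lem}\label{lem.key}
The number $\delta(X):=\kappa w-|F\psi|^2$ satisfies
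\[
\delta(X)\ =\ \kappa(1-w)-|S\psi|^2,\qquad
\delta(X)\ \leq\ \sqrt{\kappa(1-w)}\;|X\hk\sigma_T|\ \leq\ 3(1-w).
\]
\end{lem}
\begin{proof}
The operators $A=\frac12(\mu+T)$ and $B=\frac12(\mu-T)$ are non-negative, they
commute, and $A+B=\mu$. Put $\chi=X\psi$. From $TX+XT=-2F$ and $T\psi=\mu\psi$
we get
\[
A\chi\ =\ -F\psi,\qquad B\chi\ =\ \mu X\psi+F\psi\ =\ XS\psi .
\]
By \eqref{eq.EL}, $\lan B\chi,\chi\ran=\lan S\psi,\psi\ran=\mu(1-w)$, and so
$\lan A\chi,\chi\ran=\mu w$. Evaluating $AB=\mu A-A^2=\mu B-B^2$ on $\chi$ gives
the first claim,
\[
\lan B\chi,A\chi\ran\ =\ \kappa w-|F\psi|^2\ =\ \kappa(1-w)-|S\psi|^2 .
\]
The Cauchy-Schwarz inequality for the form $\lan B\,\cdot\,,\cdot\,\ran$ now
shows
\begin{equation}\label{eq.CS}
\delta(X)^2\ \leq\ \mu(1-w)\,\lan BF\psi,F\psi\ran .
\end{equation}
The last factor can be computed exactly. The commutator $R:=\frac12[T,F]$ is a
$3$-form, and $BF\psi=-R\psi$. As $F$ is skew-adjoint and $[F,R]$ is again a
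$3$-form, \eqref{eq.EL} implies
\[
\lan BF\psi,F\psi\ran\ =\ \re\lan FR\psi,\psi\ran
\ =\ \tfrac12\lan[F,R]\psi,\psi\ran\ =\ \tfrac{\mu}{2}\lan[F,R],T\ran
\ =\ \tfrac{\mu}{2}\lan R,[T,F]\ran\ =\ \mu|R|^2 .
\]
Furthermore, $[T^2,X]=[T,TX+XT]=-4R$, while $T^2=1-2\sigma_T$ gives
$[T^2,X]=-4X\hk\sigma_T$. Thus $R=X\hk\sigma_T$, and \eqref{eq.CS} becomes the
first inequality.

For the second one, write $F=\sum f_j\,e_{2j-1}e_{2j}$ in an orthonormal basis
of $X^\perp$. By \eqref{eq.EL},
\[
\mu|f_j|\ =\ |\lan Xe_{2j-1}e_{2j}\psi,\psi\ran|\ \leq\ 1 .
\]
Since $XF$ commutes with $F$, we have $R=\frac12[S,F]$. Lemma \ref{lem.app}\,(3)
then yields $|R|\leq3|S|/\mu$.
\end{proof}

Consider the symmetric tensor $W(X,Y)=\lan X\hk T,Y\hk T\ran$. Its trace is $3$
and its eigenvalues lie in $[0,1]$. Summing Lemma \ref{lem.key} over a basis
shows that an extremal form cannot be evenly spread over all directions.

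\begin{lem}\label{lem.conc}
For $n\geq4$, the largest eigenvalue $w_{\max}$ of $W$ satisfies
\[
w_{\max}\ \geq\ \frac{2(\kappa-2)}{9(n-3)}\ \geq\ \frac{2(\kappa-2)}{9(2m-1)}
\qquad\text{whenever }\kappa\geq2 .
\]
\end{lem}
\begin{proof}
Let $F_i=e_i\hk T$. By Lemma \ref{lem.app}\,(2),
$\sum|F_i\psi|^2=\kappa+2$, so that $\sum\delta(e_i)=2\kappa-2$. We also have
$\sum(1-|F_i|^2)=n-3$ and $\sum|e_i\hk\sigma_T|^2=4|\sigma_T|^2$. Lemma
\ref{lem.key} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq.sum}
(\kappa-1)^2\ \leq\ \kappa\,(n-3)\,|\sigma_T|^2 .
\end{equation}
The skew-symmetric matrices $\hat F_i$ of the $F_i$ satisfy
$\sum\hat F_i^2=-2W$. Moreover,
$|\tr(\hat F_i\hat F_j\hat F_i\hat F_j)|\leq\tr(\hat F_i^2\hat F_j^2)$, because
the right hand side is the squared Hilbert-Schmidt norm of $\hat F_i\hat F_j$.
With Lemma \ref{lem.app}\,(4) we obtain
\[
|\sigma_T|^2\ =\ \frac14\sum_{i,j}\Big(2W_{ij}^2-
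\tr(\hat F_i\hat F_j\hat F_i\hat F_j)\Big)\ \leq\ \frac32\tr W^2
\ \leq\ \frac92\,w_{\max}.
\]
Insert this in \eqref{eq.sum}, and use $(\kappa-1)^2\geq\kappa(\kappa-2)$ and
$n\leq2m+2$.
\end{proof}

A unit $2$-form on $\R^{n-1}$ has operator norm at most $\sqrt m$. The last
ingredient says that two orthogonal ones cannot both come close to this value
on the same spinor.

\begin{lem}\label{lem.two}
Let $G_1,G_2$ be orthonormal $2$-forms on a hyperplane of $\R^n$, let $\psi$ be
any unit spinor, and put $r=|G_1\psi|^2+|G_2\psi|^2$. Then
$r(r-72)\leq1.32\,m^2$.
\end{lem}
\begin{proof}
We may assume $r>72$. Let $Z=H_1+iH_2$, where $H_j=iG_j$ is self-adjoint. Every
operator $H_1\cos\theta+H_2\sin\theta$ has norm at most $\sqrt m$, so the
numerical radius $\nu(Z)=\max_{|\chi|=1}|\lan Z\chi,\chi\ran|$ is at most
$\sqrt m$. Berger's power inequality $\nu(Z^k)\leq\nu(Z)^k$ (see \cite{Pe66})
and the elementary bound $\|\cdot\|_{\op}\leq2\nu$ give
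\begin{equation}\label{eq.power}
\|Z^{10}\|_{\op}^2\ \leq\ 4\,m^{10}.
\end{equation}
On the other hand, $Z$ is nearly normal. By Lemma \ref{lem.app}\,(4),
\[
\|Z^*Z-ZZ^*\|_{\op}\ =\ 2\,\|[G_1,G_2]\|_{\op}\ \leq\ 8 .
\]
Since $Z^*Z+ZZ^*=2(H_1^2+H_2^2)$, the number $\rho=\|Z\|_{\op}^2$ is at least
$r$. Choose a unit spinor $\chi_0$ with $|Z\chi_0|^2=\rho$, and set
$\chi_j=Z^j\chi_0$ and $\rho_j=|\chi_j|^2/|\chi_{j-1}|^2$. From
$\lan Z^*\chi_j,\chi_{j-1}\ran=|\chi_j|^2$ we get
$|Z^*\chi_j|^2\geq\rho_j|\chi_j|^2$, and hence $\rho_{j+1}\geq\rho_j-8$. By
induction, $\rho_j$ is defined and at least $\rho-8(j-1)>0$ for $j\leq10$. It
follows that $\rho_j\rho_{11-j}\geq\rho(\rho-72)$, so
\[
\big(\rho(\rho-72)\big)^5\ \leq\ \rho_1\cdots\rho_{10}\ =\ |Z^{10}\chi_0|^2 .
\]
Now apply \eqref{eq.power} and $4<1.32^5$.
\end{proof}

\begin{thm}[Sharp bound for Clifford multiplication]\label{thm.main}
\leavevmode
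\begin{enumerate}
\item For every $n\geq3$ one has $m\leq\kappa_n\leq m+24$.
\item If $n=5$ or $n\geq800$, then $\kappa_n=m$. In these dimensions,
$\|T\|_{\op}^2=m|T|^2$ holds exactly if $T$ is a multiple of
\[
e_{2m+1}\wedge(e_1\wedge e_2+\dots+e_{2m-1}\wedge e_{2m})
\]
in some orthonormal basis.
\item The first values are
\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
n&3&4&5&6&7&8&9\\ \hline
\kappa_n&1&1&2&4&7&7&7\\ \hline
\end{array}
\]
\end{enumerate}
\end{thm}
\begin{proof}
We begin with the lower bounds. Take $N$ triples of indices, any two of which
have exactly one index in common. The corresponding monomials are commuting
self-adjoint involutions. After adjusting their signs to a common eigenvector,
their sum $T$ has $\|T\|_{\op}=N=|T|^2$. Hence $\kappa_n\geq N$. The $m$ triples
appearing in (2) give $\kappa_n\geq m$. The lines of the Fano plane give
$\kappa_7\geq7$, and those missing a given point give $\kappa_6\geq4$.

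(1) The case $n=3$ is trivial. For $n\geq4$, take an extremal pair and split $T$
as in \eqref{eq.split} along a unit eigenvector $X$ of $W$ with eigenvalue
$w=w_{\max}$. Lemma \ref{lem.key} and $\|F\|_{\op}^2\leq m|F|^2$ show
\begin{equation}\label{eq.F}
\kappa-\frac{3(1-w)}{w}\ \leq\ \frac{|F\psi|^2}{|F|^2}\ \leq\ m .
\end{equation}
If $\kappa\geq m+2$, Lemma \ref{lem.conc} gives $w\geq1/9$, and \eqref{eq.F}
gives $\kappa\leq m+24$.

(2) Let $n\geq800$, so that $m\geq399$. We claim that $S=0$. Since
$\kappa\geq m$, Lemma \ref{lem.conc} gives $w\geq1/10$. By \eqref{eq.F}, the
unit form $G_1=F/|F|$ satisfies $|G_1\psi|^2\geq m-27$. Suppose $S\neq0$, and put
$S_i=e_i\hk S$ for an orthonormal basis $(e_i)$ of $X^\perp$. By Lemma
\ref{lem.app}\,(2) and Lemma \ref{lem.key},
\[
\sum_i|S_i\psi|^2\ =\ |S\psi|^2+2|S|^2\ \geq\ (\kappa-1)|S|^2
\ =\ \frac{\kappa-1}{3}\sum_i|S_i|^2 .
\]
So some $S_i$ is non-zero and such that $G_2=S_i/|S_i|$ satisfies
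$|G_2\psi|^2\geq(m-1)/3$. Both $G_1$ and $G_2$ are forms on $X^\perp$. They are
orthogonal, because $\lan F,S_i\ran=W(X,e_i)=0$. Lemma \ref{lem.two} applies
with $r\geq\frac43m-28$ and yields
\[
\Big(\frac43-\frac{28}{m}\Big)\Big(\frac43-\frac{100}{m}\Big)\ \leq\ 1.32 .
\]
But the left hand side exceeds $1.36$ for $m\geq399$. This proves the claim.

Thus $T=XF$, and $\kappa=\|F\|_{\op}^2=(\sum_{j=1}^m|f_j|)^2\leq m$, with equality
only if all $|f_j|$ agree. Every unit form of maximal operator norm belongs, up
to sign, to an extremal pair, so (2) follows for $n\geq800$. For $n=5$, every
$3$-form can be written as $X\wedge F$, with $X$ in the kernel of the dual
$2$-form, and the same conclusion holds.

(3) For $n\leq4$ every $3$-form is decomposable. For $n=6$, $T$ anticommutes with
the volume element, so its spectrum is symmetric. Hence
$2\|T\|_{\op}^2\leq\tr T^2=8|T|^2$.

For $n=8$ the spin representation is real, and $T^2$ preserves the two
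$8$-dimensional real half-spin spaces. It therefore suffices to bound $|T\psi|$
for a real unit half-spinor $\psi$. Its stabilizer $\mathrm{Spin}(7)$ acts
irreducibly on the opposite half-spin space. The invariant quadratic form
$\chi\mapsto\sum_{i<j<k}\lan e_ie_je_k\psi,\chi\ran^2$ on that space has trace
$56$, so it equals $7|\chi|^2$. This proves $|T\psi|^2\leq7|T|^2$.

For $n=9$, vectors act as $i$ times real symmetric $16\times16$ matrices. Then
$T^2$ is real, and again it suffices to consider real unit spinors $\psi$. As
$\mathrm{Spin}(9)$ is transitive on $S^{15}$, there is a unit vector $X$ with
$X\psi=i\psi$. Write $T=XF+S$. The spinors $XF\psi$ and $S\psi$ lie in different
eigenspaces of $X$, whence
$|T\psi|^2=|F\psi|^2+|S\psi|^2\leq4|F|^2+7|S|^2\leq 7|T|^2$.
\end{proof}

\begin{NB}\label{rem.theta}
The method of \cite{HO22} bounds $\kappa_n$ by the Lov\'asz number of the
anticommutation graph of the cubic monomials. For $n\geq7$, the eigenvalues of
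the Johnson scheme give for this number the value
$1+\frac{3(n-3)(n-4)}{4n-22}$. It is sharp for $n=7,8$ and better than $m+24$ for
moderate $n$, but it grows like $3n/4$. By a theorem of Deza \cite{De74}, the
largest family of triples as in the proof above has $\max(7,m)$ members for
$n\geq7$. It is natural to ask whether $\kappa_n=\max(7,m)$ for all $n\geq7$.
\end{NB}

\section{The eigenvalue estimate}\noindent
We return to a compact spin manifold $(M^n,g)$ with an arbitrary $3$-form $T$.
The letter $\lambda$ denotes an eigenvalue of $\D$ itself, not of its square.

\begin{thm}\label{thm.est}
For every eigenvalue $\lambda$ of $\D$, the lowest eigenvalue of
\[
L\ -\ \frac{4(n-1)}{n}\Big(|\lambda|+\frac{\sqrt{\kappa_n}}{4}\,|T|\Big)^2
\]
is not positive.
\end{thm}
\begin{proof}
An eigenspinor satisfies $D^g\psi=\lambda\psi-\frac14T\psi$. Apply Lemma
\ref{lem.H} with $h=|\lambda|+\frac14\sqrt{\kappa_n}\,|T|$.
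\end{proof}

Since $L\geq\Scal^g_{\min}$, we obtain the inequality $(*)$.

\begin{cor}[Estimate of Friedrich type]\label{cor.F}
If $\Scal^g>0$, every eigenvalue of $\D$ satisfies
\[
|\lambda|\ \geq\ \sqrt{\frac{n}{4(n-1)}\,\Scal^g_{\min}}\ -\
\frac{\sqrt{\kappa_n}}{4}\,\max_M|T| .
\]
\end{cor}

The Yamabe constant $Y$ of $(M,[g])$ is the largest number such that
$Y\|f\|^2_{L^{2n/(n-2)}}\leq\int_M fLf$ for all $f$. H\"older's inequality
$\int_M h^2f^2\leq\|h\|_{L^n}^2\|f\|^2_{L^{2n/(n-2)}}$ gives a second
consequence.

\begin{cor}[Conformal estimate]\label{cor.H}
If $Y>0$, every eigenvalue of $\D$ satisfies
\[
|\lambda|\,\mathrm{vol}(M)^{1/n}\ \geq\ \sqrt{\frac{n}{4(n-1)}\,Y}\ -\
\frac{\sqrt{\kappa_n}}{4}\,\|T\|_{L^n}.
\]
In particular, $\ker\D\neq0$ implies
$Y\leq\frac{(n-1)\kappa_n}{4n}\|T\|^2_{L^n}$.
\end{cor}

Some comments on these bounds are in order.
\begin{enumerate}
\item For $T=0$ they are the inequalities of Friedrich and Hijazi. By Theorem
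\ref{thm.main} they are explicit in every dimension, since $\kappa_n$ may always
be replaced by $m+24$.
\item For parallel torsion, Corollary \ref{cor.F} and the twistorial estimate of
\cite{ABK13} complement each other. On a $5$-dimensional Einstein-Sasaki
manifold they give $\lambda^2\geq9/4$ and $\lambda^2\geq5/4$, respectively. When
the scalar curvature is very large compared with $|T|^2$, the twistorial
estimate is the better one.
\item A $\nabla$-parallel spinor lies in the kernel of $D^g+\frac34T$. Applying
Corollary \ref{cor.F} to $3T$, we see that its existence forces
$\Scal^g_{\min}\leq\frac{9(n-1)\kappa_n}{4n}\max|T|^2$. For $n=6,7$ these are the
constants found in \cite[Lemma 4.1]{ABK13} under the assumption $\nabla T=0$.
\end{enumerate}

\section{Killing spinors and the limiting case}\noindent
Call $(M,g,T)$ a \emph{limiting space} if $\Scal^g>0$, $T\not\equiv0$, and some
eigenvalue of $\D$ gives equality in Corollary \ref{cor.F}. The following
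description is valid in all dimensions.

\begin{lem}\label{lem.eq}
Let $\Scal^g>0$. Then $(M,g,T)$ is a limiting space if and only if there are a
sign $\epsilon$ and a unit Killing spinor $\varphi$ with
$D^g\varphi=\epsilon a\varphi$ such that
\[
|\gamma_\varphi|^2\equiv\kappa_n,\qquad T=-\epsilon\,t\,\gamma_\varphi
\quad\text{for a constant }\ 0<t\leq4a/\kappa_n .
\]
For $n=6,7$, the spinor $\varphi$ can be chosen in the real spinor bundle.
\end{lem}
\begin{proof}
Put $b=\frac14\sqrt{\kappa_n}\max|T|>0$, and suppose $\D\psi=\lambda\psi$ with
$|\lambda|=a-b$. In $L^2$-norms,
\[
a\|\psi\|\ \leq\ \|D^g\psi\|\ \leq\ |\lambda|\,\|\psi\|+\tfrac14\|T\psi\|
\ \leq\ (|\lambda|+b)\|\psi\| ,
\]
so equality holds throughout. As $(D^g)^2\geq a^2$ and $T^2\leq16b^2$, we get
$(D^g)^2\psi=a^2\psi$ and $T^2\psi=16b^2\psi$. We claim that there are a sign
$\epsilon$ and a spinor field $\varphi\not\equiv0$ with
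\begin{equation}\label{eq.both}
D^g\varphi\ =\ \epsilon a\,\varphi,\qquad T\varphi\ =\ -4\epsilon b\,\varphi .
\end{equation}
If $\lambda\neq0$, equality in the triangle inequality shows this for
$\varphi=\psi$ and $\epsilon=\operatorname{sgn}\lambda$. If $\lambda=0$, then
$a=b$, and the fields $a\psi\pm D^g\psi=a\psi\mp\frac14T\psi$ satisfy
\eqref{eq.both} with $\epsilon=\pm1$. At least one of them is non-zero. For
$n=6,7$ Clifford multiplication is real, so we may replace $\varphi$ by its real
or imaginary part.

By the first equation, $\varphi$ is a Killing spinor, and we normalize it to
$|\varphi|=1$. The second one gives, at each point,
\[
\sqrt{\kappa_n}\max|T|\ =\ -\epsilon\lan T,\gamma_\varphi\ran\ \leq\
|T|\,|\gamma_\varphi|\ \leq\ \sqrt{\kappa_n}\,|T| .
\]
Hence $|\gamma_\varphi|^2\equiv\kappa_n$ and $T=-\epsilon t\gamma_\varphi$ with
$t=4b/\kappa_n\leq4a/\kappa_n$.

Conversely, if $|\gamma_\varphi|^2\equiv\kappa_n$, then
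$(\gamma_\varphi/\sqrt{\kappa_n},\varphi)$ is an extremal pair at each point.
Thus $\gamma_\varphi\cdot\varphi=\kappa_n\varphi$ and
$\D\varphi=\epsilon(a-b)\varphi$.
\end{proof}

We need two classical facts on Killing spinors with non-zero real Killing
number.
\begin{enumerate}
\item[(a)] For $n=6$ (resp.\ $n=7$), unit Killing spinors $\varphi$ in the real
spinor bundle define strict nearly K\"ahler (resp.\ nearly parallel $G_2$)
structures, and every such structure arises in this way. One has
$|\gamma_\varphi|^2=4$ (resp.\ $7$), the characteristic torsion $T^c$ is a
constant multiple of $\gamma_\varphi$, and $\varphi$ is parallel for the
characteristic connection (\cite{Gr90}, \cite{FKMS97}, \cite{FI02},
\cite{ACFH15}).
\item[(b)] A simply connected Einstein-Sasaki manifold $(M^{2m+1},g,\eta)$ is
spin and carries a Killing spinor with $d\eta\cdot\varphi=\pm2mi\,\varphi$
(\cite{FK90}, \cite{Ba93}). Its characteristic torsion is $T^c=\eta\wedge d\eta$
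\cite{FI02}.
\end{enumerate}

\begin{thm}[Classification of the limiting spaces]\label{thm.class}
Let $(M^n,g,T)$ be a limiting space with $n\in\{5,6,7\}$ or $n\geq800$, scaled
so that $\Scal^g_{\min}=n(n-1)$. Then $T=c\,T^c$ for a constant $c$, and one of
the following holds:
\begin{enumerate}
\item $n=6$, $M$ is strictly nearly K\"ahler, and $0<c\leq3$;
\item $n=7$, $M$ is a nearly parallel $G_2$-manifold, and $0<c\leq3$;
\item $n=5$ or $n>800$ is odd, $M$ or a double cover of it is Einstein-Sasaki,
and $0<c\leq n/m$.
\end{enumerate}
Conversely, all compact simply connected manifolds in this list are limiting
spaces.
\end{thm}
\begin{proof}
Let $\varphi$, $\epsilon$, $t$ be as in Lemma \ref{lem.eq}. Now $a=n/2$ and
$\nabla^g_X\varphi=-\frac{\epsilon}{2}X\varphi$. For $n=6,7$, fact (a) gives
$T^c\varphi=-\frac43D^g\varphi=-\frac43\epsilon a\varphi$. Comparison with
\eqref{eq.both} shows $T=cT^c$ with $c=3b/a$. This proves both directions in
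these two dimensions.

In the remaining dimensions, Theorem \ref{thm.main}\,(2) shows that at each point
\[
\gamma_\varphi\ =\ \eta\wedge\omega,\qquad\eta=e_{2m+1},\qquad
\omega=E_1+\dots+E_m,\qquad E_j=e_{2j-1}e_{2j}.
\]
The line $\R\eta$ is the eigenspace of the simple largest eigenvalue of
$\lan X\hk\gamma_\varphi,Y\hk\gamma_\varphi\ran$, so it is smooth. In even
dimension $n\neq6$, the only compact spin manifold with a real Killing spinor of
non-zero Killing number is the sphere \cite{Ba93}, which has no line field. Hence
$n=2m+1$. After passing to a double cover if necessary, $\eta$ and $\omega$ are
globally defined.

Define a $4$-form $\beta$ by $\lan\beta,R\ran=\lan R\varphi,\varphi\ran$. We claim
that $\beta=-\frac12\omega\wedge\omega$. Since $\eta\,\omega\,\varphi=m\varphi$,
we can write $\varphi=\varphi_++\varphi_-$ with
$E_j\varphi_\pm=\pm i\varphi_\pm$ for all $j$. Thus $E_jE_k\varphi=-\varphi$ for
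$j\neq k$. Every other monomial of degree four anticommutes with at least one and
at most four of the $E_j$. For $m>4$ it therefore maps $\varphi$ to a spinor
orthogonal to $\varphi$. For $m=2$ the same is true, because $\eta E_1E_2$ acts as
a scalar, and $\eta\,\omega\,\varphi=2\varphi$ then forces $\varphi_+=0$ or
$\varphi_-=0$. This proves the claim.

The Killing equation and the identity $RX-XR=-2X\wedge R$ for $3$-forms give
$\nabla^g_X\gamma_\varphi=\epsilon\,X\hk\beta$, that is,
\[
\nabla^g_X\eta\wedge\omega+\eta\wedge\nabla^g_X\omega\ =\
-\epsilon\,(X\hk\omega)\wedge\omega .
\]
Restrict this to $\eta^\perp$, where the wedge product with $\omega$ is injective
on $1$-forms. We find $\nabla^g_X\eta=-\epsilon X\hk\omega$, and then
$\eta\wedge\nabla^g_X\omega=0$. Differentiating $\eta\hk\omega=0$ yields
$\nabla^g_X\omega=-\epsilon\,\eta\wedge X$. So $\eta$ is a unit Killing form with
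\[
d\eta\ =\ -2\epsilon\,\omega,\qquad\nabla^g_Xd\eta\ =\ -2\,X\wedge\eta .
\]
These are the equations of a Sasakian structure, and $g$ is Einstein. Moreover
$T=\frac t2\,\eta\wedge d\eta$ with $0<t/2\leq n/m$.

Conversely, let $\varphi$ be a unit spinor as in (b). It spans an eigenline of
$d\eta$, which is preserved by $\eta$. Hence $T^c\varphi=\pm2m\varphi$, while
$|T^c|^2=4m$. As $\kappa_n=m$, this forces $|\gamma_\varphi|^2\equiv m$ and
$\gamma_\varphi=\pm\frac12T^c$. The computation above fixes the sign as
$-\epsilon$, and Lemma \ref{lem.eq} applies.
\end{proof}

\begin{exa}[Harmonic spinors in every dimension]\label{exa.zero}
Let $M^n$ be a compact simply connected Einstein-Sasaki manifold of any odd
dimension, for instance the round sphere. The spinor in (b) has the eigenvalues
$\pm n/2$ for $D^g$ and $\pm2m$ for $\eta\wedge d\eta$. It therefore lies in
$\ker\D$ for $T=\pm\frac nm\,\eta\wedge d\eta$ with the appropriate sign, and
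\[
\Scal^g\ =\ \frac{(n-1)\,m}{4n}\,|T|^2\ =\ \frac{(n-1)^2}{8n}\,|T|^2 .
\]
The kernel persists on products with flat tori carrying the trivial spin
structure. Consequently, $\kappa_n$ cannot be replaced in Corollary \ref{cor.F}
by a number smaller than $m$ if $n$ is odd, or smaller than
$\frac{n(n-2)}{(n-1)^2}\,m$ if $n$ is even. Since Einstein metrics minimize the
Yamabe functional, the spaces of Theorem \ref{thm.class} also give equality in
Corollary \ref{cor.H}.
\end{exa}

\section{Harmonic spinors up to dimension $8$}\noindent
Theorem \ref{thm.est} shows that $\ker\D=0$ as soon as
\begin{equation}\label{eq.thr}
\Scal^g\ >\ \frac{(n-1)\kappa_n}{4n}\,|T|^2\quad\text{everywhere.}
\end{equation}
For $n=3,\dots,8$ the coefficient takes the values
$\frac16,\frac3{16},\frac25,\frac56,\frac32,\frac{49}{32}$. The condition
$\Scal^\nabla>0$ corresponds to the coefficient $\frac32$, so dimension $8$ is
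narrowly missed. The following refinement closes the gap. It replaces $n$ by
$n-1$ in Friedrich's constant, as happens in the presence of a parallel $1$-form
\cite{AGI98}. The regularized weight in the proof is of the kind used in
\cite{FL22}.

\begin{lem}\label{lem.V}
Let $\psi\not\equiv0$ be a smooth spinor field with $D^g\psi=V\cdot\psi$ for a
bounded real vector field $V$. Then
$\Scal^g\leq\frac{4(n-2)}{n-1}|V|^2$ at some point where $\psi\neq0$.
\end{lem}
\begin{proof}
Put $u=|\psi|$ and $\Omega=\{u>0\}$. On $\Omega$, the spinors
$\xi_i=\nabla^g_{e_i}\psi-u^{-1}e_i(u)\psi$ satisfy $\re\lan\xi_i,\psi\ran=0$ and
$\sum e_i\xi_i=U\psi$, where $U=V-u^{-1}du$. Hence
\[
u^2|U|^2\ =\ -\sum_i\re\lan\xi_i,(e_i\wedge U)\psi\ran\ \leq\
\sqrt{n-1}\;u\,|U|\Big(\sum_i|\xi_i|^2\Big)^{1/2},
\]
and therefore
\begin{equation}\label{eq.kato}
|\nabla^g\psi|^2\ =\ |du|^2+\sum_i|\xi_i|^2\ \geq\
|du|^2+\frac{|uV-du|^2}{n-1}.
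\end{equation}
Let $J$ be the smooth vector field with $\lan J,X\ran=\re\lan D^g\psi,X\psi\ran$,
so that $J=u^2V$. The Schr\"odinger-Lichnerowicz formula can be written as
\[
|\nabla^g\psi|^2+\tfrac14\Scal^g\,u^2-|D^g\psi|^2\ =\
\operatorname{div}\big(\tfrac12\operatorname{grad}u^2-J\big).
\]
Multiply it by $p_s=(u^2+s)^{-1/(n-1)}$, $s>0$, and integrate by parts. With
$\theta_s=u^2/(u^2+s)$, the right hand side becomes
\[
\frac{2}{n-1}\int_\Omega p_s\,\theta_s\big(|du|^2-u\lan V,du\ran\big).
\]
The integrand on the left is non-negative outside $\Omega$. Using
\eqref{eq.kato} on $\Omega$, we arrive at
\[
\int_\Omega p_s\left[\frac{n-2\theta_s}{n-1}|du|^2
-\frac{2(1-\theta_s)}{n-1}\,u\lan V,du\ran
+\Big(\frac{\Scal^g}{4}-\frac{n-2}{n-1}|V|^2\Big)u^2\right]\ \leq\ 0 .
\]
The first term is non-negative. The functions $p_su$, $|V|$ and $|du|$ are
bounded independently of $s$, and $\theta_s\to1$ on $\Omega$ as $s\to0$. By
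dominated convergence,
\[
\int_\Omega\Big(\frac{\Scal^g}{4}-\frac{n-2}{n-1}|V|^2\Big)\,u^{2-2/(n-1)}
\ \leq\ 0 .\qedhere
\]
\end{proof}

\begin{thm}[Lichnerowicz's theorem with torsion]\label{thm.L}
Let $\nabla$ be any metric connection with skew torsion on a compact spin
manifold of dimension $3\leq n\leq8$. If $\Scal^\nabla>0$, then $\ker\D=0$. In
each dimension $n\geq15$ this implication is false.
\end{thm}
\begin{proof}
For $n\leq7$ use \eqref{eq.thr}. For $n=8$, the operator $\D$ is real and
exchanges the half-spin bundles. If its kernel is non-trivial, it contains a real
half-spinor field $\psi\not\equiv0$. Where $\psi\neq0$, the map $X\mapsto X\psi$
is an isomorphism from $TM$ onto the opposite real half-spin bundle, which also
has rank $8$. Hence $D^g\psi=-\frac14T\psi=V\psi$ with
$|V|^2\leq\frac7{16}|T|^2$, where we put $V=0$ at the zeros of $\psi$. By Lemma
\ref{lem.V}, there is a point at which
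\[
\Scal^g\ \leq\ \frac{24}{7}\cdot\frac7{16}\,|T|^2\ =\ \frac32\,|T|^2 ,
\]
that is, $\Scal^\nabla\leq0$.

For $n\geq15$, take the product of $S^{15}$ with a flat torus as in Example
\ref{exa.zero}. Then $\ker\D\neq0$, although
$\Scal^\nabla=(\frac{49}{30}-\frac32)|T|^2>0$.
\end{proof}

\begin{NB}
In dimensions $7$ and $8$ the coefficient $\frac32$ cannot be lowered. On a
nearly parallel $G_2$-manifold with $\Scal^g=42$, the torsion $T=3T^c$ has
$|T|^2=28$. Thus $\Scal^\nabla=0$, and $\ker\D\neq0$ by Theorem \ref{thm.class}.
The same holds on the product with a circle.
\end{NB}

On a Hermitian spin manifold with its Bismut connection, $\D$ is the operator
$\sqrt2(\bar\partial+\bar\partial^*)$ on $(0,*)$-forms with values in the square
root $K^{1/2}$ of the canonical bundle \cite{Bi89}. We obtain an extension of
Hitchin's vanishing theorem for K\"ahler manifolds \cite{Hit74} that requires no
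condition on $dT$.

\begin{cor}
Let $M$ be a compact Hermitian spin manifold of complex dimension $2$, $3$ or $4$
whose Bismut connection has $\Scal^\nabla>0$. Then $H^q(M,K^{1/2})=0$ for all $q$.
In higher dimensions the same holds under the condition \eqref{eq.thr}.
\end{cor}

\appendix
\section{Formulas in the Clifford algebra}\noindent
For a $3$-form $T$, set $\sigma_T=\frac12\sum_i(e_i\hk T)\wedge(e_i\hk T)$. For a
$2$-form $F$, let $\hat F$ be the skew-symmetric matrix $(F(e_i,e_j))$.

\begin{lem}\label{lem.app}
Let $X$ be a vector, $F$ and $G$ be $2$-forms, and $T$ be a $3$-form on $\R^n$.
\begin{enumerate}
\item Forms of degree $1$ and $2$ act as skew-adjoint operators, and forms of
degree $3$ and $4$ as self-adjoint ones. For a $k$-form $\alpha$,
\[
X\alpha=X\wedge\alpha-X\hk\alpha,\qquad
X\alpha-(-1)^k\alpha X=-2X\hk\alpha .
\]
\item $T^2=|T|^2-2\sigma_T$ and $-\sum_i(e_i\hk T)^2=T^2+2|T|^2$.
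\item If $F=\sum f_j\,e_{2j-1}e_{2j}$, then
$\|F\|_{\op}=\sum|f_j|\leq\sqrt{\lfloor n/2\rfloor}\,|F|$. The map $[F,\cdot\,]$
is a skew-symmetric endomorphism of each $\Lambda^k\R^n$, and
$|[F,T]|\leq6\max_j|f_j|\;|T|$.
\item $\lan F\wedge F,G\wedge G\ran=2\lan F,G\ran^2-\tr(\hat F\hat G\hat F\hat G)$
and $\|[F,G]\|_{\op}\leq4\,|F|\,|G|$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is standard. So are the identities $T^2=|T|^2-2\sigma_T$ and
$\sum(e_i\hk T)^2=2\sigma_T-3|T|^2$ (see \cite{FI02} or the appendix of
\cite{ABK13}), which give (2).

In (3), the elements $e_{2j-1}e_{2j}$ commute, and all combinations of their
eigenvalues $\pm i$ occur. The map $[F,\cdot\,]$ is the derivation of the exterior
algebra with $e_{2j-1}\mapsto2f_je_{2j}$ and $e_{2j}\mapsto-2f_je_{2j-1}$. Its
eigenvalues on $3$-forms are sums of at most three of the numbers $\pm2if_j$.

The first formula in (4) follows by inserting
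$(F\wedge F)_{ijkl}=2(F_{ij}F_{kl}-F_{ik}F_{jl}+F_{il}F_{jk})$. By (3), the
operator norm of a $2$-form is half the trace norm of its matrix. The matrix of
$[F,G]$ is $2[\hat F,\hat G]$ up to sign. The trace norm of $[\hat F,\hat G]$ is
at most twice the product of the Hilbert-Schmidt norms of $\hat F$ and $\hat G$,
which are $\sqrt2|F|$ and $\sqrt2|G|$.
\end{proof}

\end{document}
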